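\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,tikz-cd}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem*{mainthm}{Theorem \ref{main}}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{rmk}[thrm]{Remark}

\newcommand{\Gray}{\mathbf{Gray}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\then}{\mathbin{;}}

\title{A short proof of the Gray-categorical pasting theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A $2$-dimensional pasting diagram in a $\Gray$-category can usually be composed in several orders, and a theorem of Di Vittorio says that these choices form a contractible groupoid. We prove this by a direct induction. One Gray cell moves the leftmost available face to the front of any composite, and its compatibility with a change of order comes down to three cases, each of which is an axiom of $\Gray$-categories. The proof needs no confluence argument, localization or cube identity.
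\end{abstract}

\maketitle

\section{Introduction}
To compose a pasting diagram one whiskers its $2$-cells and applies them one after another. The diagram seldom dictates the order. The three cells of
\[\begin{tikzcd}[column sep=large]
A \arrow[r, bend left=40] \arrow[r, bend right=40] \arrow[r, phantom, "\Downarrow\alpha"] &
B \arrow[r, bend left=40] \arrow[r, bend right=40] \arrow[r, phantom, "\Downarrow\beta"] &
C \arrow[r, bend left=40] \arrow[r, bend right=40] \arrow[r, phantom, "\Downarrow\delta"] & D
\end{tikzcd}\]
can be applied in any of six orders. In a $2$-category the results are equal. In a $\Gray$-category they are related by invertible $3$-cells, the \emph{Gray cells}, which take the place of the interchange law. Naming each composite by the order in which the cells are applied, we get a hexagon
\[\begin{tikzcd}
{(\delta,\beta,\alpha)} \arrow[r] \arrow[d] & {(\delta,\alpha,\beta)} \arrow[r] & {(\alpha,\delta,\beta)} \arrow[d] \\
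{(\beta,\delta,\alpha)} \arrow[r] & {(\beta,\alpha,\delta)} \arrow[r] & {(\alpha,\beta,\delta).}
\end{tikzcd}\]
Each row composes to a single Gray cell, which moves $\alpha$ past a composite of $\beta$ and $\delta$. So the hexagon is a naturality square, and it commutes. We will see that this familiar observation applies to an arbitrary pasting diagram as a whole.

Uniqueness of pasting composites is due to Power \cite{power} for $2$-categories and to Verity \cite{verity} for bicategories, and an $(\infty,2)$-categorical version is proved in \cite{horr}. For $\Gray$-categories it was anticipated in \cite[\S5.2]{gps} and proved by Di Vittorio \cite[Theorem 4.24]{dv}. This is the result that we reprove.

\begin{mainthm}
For any $2$-dimensional pasting diagram in a $\Gray$-category, the groupoid of choices of a composite is contractible.
\end{mainthm}

The proof in \cite{dv} presents a groupoid $\C_\cG$ by generators and relations. It compares two partial orders on the faces in order to orient the generators, finds a terminal object in the resulting category by Newman's lemma, identifies $\C_\cG$ with the groupoid reflection of that category, and checks the relations in a $\Gray$-category. Related coherence theorems for Gray cells go back to Gray \cite{gray} and can be found in \cite{gurski}, \cite[Chapter 4]{houston}, \cite{fm} and \cite[Appendix A]{schelstraete}. Those of \cite{houston} and \cite{fm} are also proved by rewriting.

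We argue as follows. Among the faces whose source lies on the top path, let $F$ be the leftmost. In any composite, everything applied before $F$ lies to the right of $F$, and so can be treated as one $2$-cell. A single Gray cell then moves $F$ to the front. This move is natural with respect to changes of order, so we may delete $F$ and use induction. The whole argument consists of Lemma \ref{factor}, its corollary, Lemma \ref{square} and the few lines proving Theorem \ref{main}. The only results we import are Power's description of the faces of a pasting scheme and the existence of one composite, both of which \cite{dv} imports too. The presentation of $\C_\cG$ plays no part in the proof, but we recover it afterwards (Proposition \ref{comparison}) to show that our groupoid is the one of \cite{dv}.

The ingredients are classical. Leftmost derivations come from the theory of formal grammars \cite{griffiths}. Similar normal forms are used for diagram groups \cite{gs} and string diagrams \cite{delpeuch}, and Hadzihasanovic \cite{hadz} uses a normal order on $2$-cells to interpret diagrams in $\Gray$-categories. Moving one letter to the front is the standard inductive route to the Coxeter presentation of the symmetric group. Naturality is used in \cite[Lemma 4.23]{dv} to obtain the hexagon above. Our contribution is to apply naturality once to everything that precedes the leftmost face, which makes the passage from hexagons to general diagrams unnecessary.

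\section{Preliminaries on pasting schemes}
Paths are directed and may be empty. We write $ab$ for the path $a$ followed by the path $b$, and we picture paths as going from left to right.

\begin{defn}[\cite{power}]
A \emph{pasting scheme} $\cG$ is a finite connected plane directed graph without directed cycles, having distinct vertices $s$ and $t$ on the boundary of the unbounded region such that each vertex lies on a path from $s$ to $t$. Its \emph{faces} are the bounded regions.
\end{defn}

\begin{prop}[Power]\label{power}
Let $\cG$ be a pasting scheme.
\begin{enumerate}
\item The edges having a given face $F$ on their right, respectively left, form nonempty paths $\sigma_F$ and $\tau_F$ with the same endpoints, the \emph{source} and \emph{target} of $F$. The edges having the unbounded region on their left, respectively right, form paths $p$ and $q$ from $s$ to $t$, the \emph{top} and \emph{bottom} paths.
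\item The faces can be listed without repetition as $F_1,\dots,F_n$ so that, starting from $p$, one can replace a subpath $\sigma_{F_i}$ by $\tau_{F_i}$ for $i=1,\dots,n$ in turn and arrive at $q$.
\end{enumerate}
\end{prop}
Part (1) is \cite[Proposition 2.6]{power}, and part (2) comes from iterating \cite[Proposition 2.10]{power}. See also \cite[\S2]{horr} for both. Every edge has exactly one region on each side, so (1) gives the following property.
\begin{itemize}
\item[(P)] The paths $\sigma_F$ together with $q$ partition the edges of $\cG$, and so do the paths $\tau_F$ together with $p$.
\end{itemize}
As $\cG$ has no directed cycles, no path repeats an edge. In particular $\sigma_F$ occurs at most once in any path.

\section{Runs and swaps}
We fix a pasting scheme $\cG$ and describe the ways of composing it.

\begin{defn}
A \emph{step} $aFb\colon a\sigma_Fb\to a\tau_Fb$ consists of a face $F$ and paths $a,b$ such that $a\sigma_Fb$ is a path. We say that it \emph{uses} $F$. A \emph{run} from one path to another is a finite, possibly empty, sequence of consecutive steps leading from the first path to the second.
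\end{defn}
We write $u\then v$ for the run $u$ followed by the run $v$. We write $cu$ and $ud$ for the runs obtained by attaching a path $c$ on the left, or a path $d$ on the right, of every step of $u$. Juxtaposition binds more tightly than the semicolon.

\begin{defn}
Let $z\colon c\to c'$ and $y\colon d\to d'$ be steps such that $cd$ is a path. A \emph{swap} is a pair of runs of the form
\begin{equation}\label{swap}
w_1\then cy\then zd'\then w_2\ \longrightarrow\ w_1\then zd\then c'y\then w_2 .
\end{equation}
A \emph{zigzag} is a finite sequence of consecutive swaps, each traversed in either direction.
\end{defn}
Thus a swap exchanges two consecutive steps whose faces lie side by side, so that the one on the left comes first. It is determined by its source and the position of the two steps. Attaching a path or a run to a swap gives another swap, for which we use the same notation as for runs.

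Let $r$ be a path from $s$ to $t$ that contains the source of some face. The sources contained in $r$ share no edges, so one of them, say $\sigma_F$, comes first. We call $F$ the \emph{leftmost face} of $r$, and we fix the notation
\[
r=a\sigma_Fb,\qquad f=a\sigma_F,\qquad f'=a\tau_F,\qquad x=aF\colon f\to f'.
\]

\begin{lemma}\label{factor}
Every run $w$ from $r$ to $q$ has the form
\[
w=fu\then xb'\then v,
\]
where $u\colon b\to b'$ and $v$ are runs and $xb'$ is the first step that uses $F$. Every swap $\xi\colon w\to w'$ is of one of three types:
\begin{enumerate}
\item[(A)] $\xi=fu\then xb'\then\zeta$ for a swap $\zeta\colon v\to v'$;
\item[(B)] $\xi=f\zeta\then xb'\then v$ for a swap $\zeta\colon u\to u'$;
\item[(C)] $u=u_1\then y$ for a step $y\colon b_1\to b'$, and $w'=fu_1\then xb_1\then f'y\then v$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that a step starts at a path $a\sigma_Fb'$ and uses a face $G\ne F$. By (P), $\sigma_G$ shares no edge with the nonempty path $\sigma_F$, so it lies in $a$ or in $b'$. It cannot lie in $a$, because $F$ is leftmost. Hence every step of $w$ has the form $fy$ until $F$ is used. Some step does use $F$, since $q$ does not contain $\sigma_F$. This gives the factorization.

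A swap that does not involve the step $xb'$ has type (A) or (B). If $xb'$ is the second of the two exchanged steps, the swap has type (C). It cannot be the first, since then the path $c$ in \eqref{swap}, which contains the source of a face, would lie in $a$.
\end{proof}

Deleting the step $xb'$ from $w$ leaves a run
\[
\overline{w}=f'u\then v
\]
from $f'b$ to $q$, which is one step shorter. A swap $\xi\colon w\to w'$ gives a zigzag $\overline{\xi}\colon\overline{w}\to\overline{w'}$. In type (A) this is the swap $f'u\then\zeta$, and in type (B) it is the swap $f'\zeta\then v$. In type (C) we have $\overline{w}=\overline{w'}$ and $\overline{\xi}$ is empty.

Call a run \emph{leftmost} if each of its steps uses the leftmost face of the path at which it starts. No step starts at $q$, so there is at most one leftmost run from a given path to $q$.

\begin{cor}\label{connected}
Every run $w$ ending at $q$ can be turned into a leftmost run by swaps. Hence any two runs from $p$ to $q$ are joined by a zigzag.
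\end{cor}
\begin{proof}
The empty run is leftmost. If $w$ is nonempty, swaps of type (C) turn it into $xb\then\overline{w}$, and we apply induction on the length to $\overline{w}$.
\end{proof}

\section{The pasting theorem}
We first recall the structure in which runs will be evaluated. A \emph{$\Gray$-category} $\cK$ is a category enriched in $2$-categories with the pseudo Gray tensor product \cite{gps,gurski}. So it has hom-$2$-categories $\cK(A,B)$, composition of its $1$-cells is strictly associative and unital, and $1$-cells act on both sides of the hom-$2$-categories by whiskering $2$-functors.

To match the previous section, we write composition of $1$-cells and whiskering by juxtaposition, and composition along a $1$-cell by a semicolon, both in diagrammatic order. Composition of $3$-cells along a $2$-cell is written $\circ$, in the usual order. For $2$-cells $\alpha\colon f\Rightarrow f'$ in $\cK(A,B)$ and $\beta\colon g\Rightarrow g'$ in $\cK(B,C)$ there is an invertible \emph{Gray cell}
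\[
\gamma_{\alpha,\beta}\colon\ f\beta\then\alpha g'\ \Rrightarrow\ \alpha g\then f'\beta
\]
(the inverse of the one drawn in \cite{dv}). We need the following axioms, in which $h$ is a $1$-cell.
\begin{enumerate}
\item[(G1)] $\gamma_{h\alpha,\beta}=h\gamma_{\alpha,\beta}$ and $\gamma_{\alpha h,\beta}=\gamma_{\alpha,h\beta}$, whenever these are defined.
\item[(G2)] $\gamma_{\alpha,\beta'}\circ(f\Psi\then\alpha g')=(\alpha g\then f'\Psi)\circ\gamma_{\alpha,\beta}$ for every $3$-cell $\Psi\colon\beta\Rrightarrow\beta'$.
\item[(G3)] $\gamma_{\alpha,\id}=\id$, and $\gamma_{\alpha,\beta\then\delta}=(\gamma_{\alpha,\beta}\then f'\delta)\circ(f\beta\then\gamma_{\alpha,\delta})$ for every $\delta\colon g'\Rightarrow g''$.
\end{enumerate}

\begin{defn}
A \emph{$2$-dimensional pasting diagram} in $\cK$ is a pasting scheme $\cG$ whose vertices, edges and faces are labelled by objects, $1$-cells and $2$-cells of $\cK$, compatibly with sources and targets.
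\end{defn}

Fix such a diagram, and let $S,T$ be the labels of $s,t$. The \emph{value} of a path is the composite of the labels of its edges. The value of a step $aFb$ is the label of $F$ whiskered by the values of $a$ and $b$, and the value of a run is the composite of the values of its steps. In formulas in $\cK$ we let paths, steps and runs stand for their values. The \emph{composites} of the diagram are the values of the runs from $p$ to $q$.

The value of the swap $\xi$ displayed in \eqref{swap} is the $3$-cell
\[
[\xi]=w_1\then\gamma_{z,y}\then w_2 .
\]
By (G1), this does not depend on how the edges between the two faces are shared between $z$ and $y$, and it satisfies $[h\xi]=h[\xi]$ for a path $h$. The value $[Z]$ of a zigzag $Z$ is the composite of the values of its swaps, inverted for those traversed backwards.

\begin{defn}
The \emph{groupoid of choices} of the diagram has as objects the runs from $p$ to $q$. Its morphisms $w\to w'$ are the $3$-cells of $\cK$ that are values of zigzags from $w$ to $w'$.
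\end{defn}
Taking values is a functor from this groupoid to $\cK(S,T)(p,q)$. As usual, a groupoid is \emph{contractible} if it is nonempty and has exactly one morphism from any object to any other, or to itself.

For a run $w=fu\then xb'\then v$ as in Lemma \ref{factor}, one Gray cell moves $F$ to the front:
\[
\eta_w=\gamma_{x,u}\then v\colon\ w\ \Rrightarrow\ xb\then\overline{w}.
\]

\begin{lemma}\label{square}
For every swap $\xi\colon w\to w'$ of runs from $r$ to $q$ we have
\begin{equation}\label{nat}
\eta_{w'}\circ[\xi]=(xb\then[\overline{\xi}])\circ\eta_w .
\end{equation}
\end{lemma}
\begin{proof}
In type (A) the equation reads
\[
(\gamma_{x,u}\then v')\circ(fu\then xb'\then[\zeta])=(xb\then f'u\then[\zeta])\circ(\gamma_{x,u}\then v),
\]
which is the interchange law of the $2$-category $\cK(S,T)$. In types (B) and (C) it is obtained by appending $v$ to
\begin{align*}
\gamma_{x,u'}\circ(f[\zeta]\then xb')&=(xb\then f'[\zeta])\circ\gamma_{x,u},\\
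(\gamma_{x,u_1}\then f'y)\circ(fu_1\then\gamma_{x,y})&=\gamma_{x,u_1\then y}
\end{align*}
respectively. These are (G2) and (G3).
\end{proof}

\begin{thrm}\label{main}
For any $2$-dimensional pasting diagram in a $\Gray$-category, the groupoid of choices of a composite is contractible.
\end{thrm}
\begin{proof}
The groupoid is nonempty by Proposition \ref{power}(2) and connected by Corollary \ref{connected}. It remains to show that the value of a zigzag $Z\colon w\to w'$ depends only on $w$ and $w'$. We prove this for runs from any path $r$ to $q$, by induction on the length of $w$.

If $w$ is empty, so is $Z$. Otherwise $r$ has a leftmost face. Replacing each swap $\xi$ of $Z$ by $\overline{\xi}$ gives a zigzag $\overline{Z}\colon\overline{w}\to\overline{w'}$, and applying \eqref{nat} to each swap in turn gives
\begin{equation}\label{telescope}
\eta_{w'}\circ[Z]=(xb\then[\overline{Z}])\circ\eta_w .
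\end{equation}
By induction $[\overline{Z}]$ depends only on $\overline{w}$ and $\overline{w'}$. Since $\eta_{w'}$ is invertible, $[Z]$ depends only on $w$ and $w'$.
\end{proof}

This completes the proof of the pasting theorem. We finish by matching it with the formulation in \cite{dv}. Write $G\triangleleft H$ if $\tau_G$ and $\sigma_H$ have an edge in common. The objects of the groupoid $\C_\cG$ of \cite[Definition 4.15]{dv} are the linear extensions of $\triangleleft$, written as lists of faces. It is generated by the transpositions of adjacent faces that are incomparable for the transitive closure of $\triangleleft$, with these relations:
\begin{enumerate}
\item[(a)] transposing the same pair twice gives the identity;
\item[(b)] transpositions of disjoint pairs commute;
\item[(c)] the two ways of reversing a block $GHK$ by three transpositions agree.
\end{enumerate}
The next statement contains Theorem 4.16 and Lemma 4.23 of \cite{dv}.

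\begin{prop}\label{comparison}
The objects of $\C_\cG$ correspond bijectively to the runs from $p$ to $q$, and its generators to the swaps and reversed swaps. The groupoid $\C_\cG$ is contractible, and for every labelling of $\cG$ this correspondence is an isomorphism from $\C_\cG$ to the groupoid of choices.
\end{prop}
\begin{proof}
A run from $p$ to $q$ is determined by its list of faces. By Proposition \ref{power}(2) and Corollary \ref{connected}, this list contains each face exactly once. By (P), an edge of $\tau_G$ appears only once $G$ has been used, so the list is a linear extension of $\triangleleft$. The two faces exchanged by a swap occur in both orders, so they are incomparable and the swap is a generator.

Conversely, suppose that a step $cGd$ is followed by a step using a face $H$ incomparable with $G$. Then $\sigma_H$ lies in $c\tau_Gd$ and shares no edge with $\tau_G$, so it lies in $c$ or in $d$. Hence $G$ and $H$ are exchanged by a swap or a reversed swap. Any linear extension is reached from any other by generators: move its first face to the front, and repeat. So every linear extension comes from a run, which proves the first assertion.

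For contractibility we repeat the induction of Theorem \ref{main}, with the claim that two zigzags $w\to w'$ of runs from $r$ to $q$ become equal in $\C_\cG$ when preceded by any run from $p$ to $r$. Now $\eta_w$ is the sequence of swaps of type (C) from $w$ to $xb\then\overline{w}$, and only \eqref{nat} has to be checked again. In type (C) it holds by definition, and in type (A) by (b). In type (B), on its way to the front $F$ passes the faces after the exchanged pair, then the pair itself, then the faces before it. The swap commutes with these three stages by (b), (c) and (b) respectively.

Finally, a bijection between the objects of two contractible groupoids extends uniquely to an isomorphism. By uniqueness of morphisms, this one sends each generator to the value of the corresponding swap or reversed swap.
\end{proof}

\begin{rmk}
We did not require a run to use each face exactly once; this came out of the proof. Since whiskering distributes over composition along $1$-cells, every formal expression from $p$ to $q$ built from the faces by these two operations expands to a run. The theorem therefore covers all such expressions, a case set aside in the introduction of \cite{dv}.
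\end{rmk}

\begin{rmk}
The argument also gives the lax variant in \cite[Remark 4.25]{dv}. Suppose that the cells $\gamma_{\alpha,\beta}$ are not required to be invertible, and let $\lambda$ be the leftmost run. By Corollary \ref{connected}, every run $w$ admits a sequence $Z$ of forward swaps to $\lambda$, and \eqref{telescope} still holds for it. Here $\eta_\lambda=\id$ by (G3), and $\overline{Z}$ is a sequence of forward swaps to the leftmost run $\overline{\lambda}$. By induction $[Z]$ depends only on $w$, so every composite has a canonical $3$-cell to the leftmost one.
\end{rmk}

\end{document}
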